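\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\mathbf e}
\newcommand{\sn}{\mathsf n}
\newcommand{\sa}{\mathsf a}
\newcommand{\sg}{\mathsf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[Kloosterman sums and isotropic discrepancy]
{Triple sums of Kloosterman sums in short intervals and the isotropic
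discrepancy of modular inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the points $(a/c,b/c)$ with $ab\equiv1\bmod c$ and $c\le X$. We show
that their isotropic discrepancy is at most $X^{-5/6+o(1)}$. Blomer, Risager and
Shparlinski had obtained the exponent $11/24$ for convex sets and $2/3$ for
discs. If the moduli carry a smooth weight, we find the exact order of the
isotropic discrepancy, namely $X^{-1}\log X$. We also extend their bound for
triple sums of Kloosterman sums to short intervals of moduli, and we prove the
conjectured form of that bound for almost all $X$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and set-up}
For an integer $c\ge1$ and a real $X\ge1$, let
\[
\cS_c=\Bigl\{\Bigl(\frac ac,\frac bc\Bigr):\ ab\equiv1\bmod c\Bigr\}
\subseteq(\R/\Z)^2,\qquad \cS(X)=\bigcup_{c\le X}\cS_c ,
\]
so that $\#\cS(X)=(3/\pi^2+o(1))X^2$. For the distribution of a single set
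$\cS_c$ see~\cite{Hu} and the references there. Selberg and Good showed that
$\cS(X)$ equidistributes. Blomer, Risager and Shparlinski~\cite{BRS} made this
quantitative by means of a bound for triple sums of Kloosterman sums.

The estimates of~\cite{BRS} deteriorate as one passes from boxes to discs and
then to convex sets. We strengthen their bound for triple sums and show that no
power of $X$ need be lost in this passage.

\subsection{Triple sums of Kloosterman sums}
Put $e(z)=\exp(2\pi iz)$. The Weyl sums of $\cS_c$ are the Kloosterman sums
$S(m,n;c)=\sum_{(x,y)\in\cS_c}e(mx+ny)$, which satisfy Weil's bound
\begin{equation}\label{weil}
|S(m,n;c)|\le\tau(c)\gcd(m,n,c)^{1/2}c^{1/2}.
\end{equation}
We write $m\sim M$ for $M\le m<2M$. By~\cite[Theorem~1.1]{BRS},
\begin{equation}\label{brs}
\cK(M,N;X):=\sum_{\substack{|m|\sim M\\|n|\sim N}}
\Bigl|\sum_{c\le X}S(m,n;c)\Bigr|
\le\bigl(MNX+(MN)^{2/3}X^{7/6}\bigr)(MNX)^{o(1)}.
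\end{equation}
The Selberg--Linnik conjecture (see~\cite{ST}) predicts that the second term can
be deleted.

We consider the second moment in both frequencies, with the moduli in an
arbitrary interval:
\[
\cM(P;X,H)=\sum_{0<|mn|\le P}\Bigl|\sum_{X-H<c\le X}S(m,n;c)\Bigr|^2 .
\]

\begin{thm}\label{thm:short}
For $P\ge1$ and $1\le H\le X$ we have
\[
\cM(P;X,H)\le\bigl(PHX+P^{3/5}X^{11/5}+P^{1/3}X^{7/3}\bigr)(PX)^{o(1)},
\]
as $PX\to\infty$.
\end{thm}

For $H=X$ the middle term is a weighted geometric mean of the other two. Hence
Theorem~\ref{thm:short} contains~\eqref{brs}, by the Cauchy--Schwarz inequality,
as well as the second moment bound~\cite[Theorem~1.3]{BRS}. Those results gain
nothing when the interval shrinks. Theorem~\ref{thm:short} gives square-root
cancellation in the sum over $c$, on average over $m$ and $n$, whenever
$H\ge X^{6/5}P^{-2/5}$.

We say that a statement holds for \emph{almost all} $X$ if, for some $\delta>0$,
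the exceptions in $[Y,2Y]$ have measure $O(Y^{1-\delta})$. For almost all $X$ we
can delete the second term of~\eqref{brs} in the whole range of $M$ and $N$.

\begin{thm}\label{thm:mean}
For $P,Y\ge1$ and $1/Y\le\eta\le1$ we have
\[
\frac1Y\int_Y^{2Y}\cM(P;X,\eta X)\,dX\le(\eta P+P^{1/2})Y^2(PY)^{o(1)},
\]
as $PY\to\infty$. In particular, given $\eps>0$, for almost all $X$ the bound
$\cK(M,N;X)\ll(MNX)^{1+\eps}$ holds for all $M,N\ge1$ simultaneously.
\end{thm}

For fixed $m$ and $n$, mean square bounds of this kind are a standard
consequence of the Kuznetsov formula. The point here is the dependence on $P$
and $\eta$.

\subsection{Discrepancy}

\subsubsection{Definitions and earlier bounds}
Let $\mu$ be Lebesgue measure. For a class $\mathcal A$ of subsets of the torus,
put
\[
\Delta(X,\mathcal A)=\sup_{A\in\mathcal A}
\Bigl|\frac{\#(\cS(X)\cap A)}{\#\cS(X)}-\mu(A)\Bigr|.
\]
If each point of $\cS_c$, $c\ge1$, is instead counted with weight $W(c/X)$, in
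both numerator and denominator, we write $\Delta_W(X,\mathcal A)$. Let $\cB$,
$\cD$ and $\cC$ be the classes of axis-parallel boxes, of discs of radius less
than $1/2$, and of convex subsets of $[0,1)^2$. The best upper bounds known to
us are those of~\cite{BRS}:
\[
\Delta(X,\cB)\le X^{-5/6+o(1)},\quad
\Delta(X,\cD)\le X^{-2/3+o(1)},\quad
\Delta(X,\cC)\le X^{-11/24+o(1)}.
\]
The same paper gives the lower bounds
\begin{equation}\label{lower}
\Delta(X,\cB)\gg X^{-1},\qquad\Delta(X,\cC)\gg X^{-1}\log X .
\end{equation}

\subsubsection{Upper bounds}

\begin{thm}\label{thm:iso}
As $X\to\infty$, we have
\[
\Delta(X,\cC)\le X^{-5/6+o(1)}\qquad\text{and}\qquad
\Delta(X,\cD)\le X^{-5/6+o(1)}.
\]
\end{thm}

One expects the exponent $1$. We do not prove this, nor do we reduce the second
term of~\eqref{brs} for every $X$. The two problems share an obstacle. By
partial summation,
\[
\sum_{c\le X}S(1,1;c)\ll X^2\Delta(X,\cC).
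\]
Thus any exponent beyond $5/6$ for convex sets would give a power saving over
Kuznetsov's bound $X^{7/6+o(1)}$ for this sum~\cite{Ku}. So far only the
logarithmic factor in that bound has been improved~\cite{So}.

For almost all $X$ we can pass the exponent $5/6$.

\begin{thm}\label{thm:aa}
Let $\eps>0$. For almost all $X$ we have
\[
\Delta(X,\cB)\le X^{-1+\eps}\qquad\text{and}\qquad
\Delta(X,\cC)\le X^{-6/7+\eps}.
\]
\end{thm}

The first exponent is optimal by~\eqref{lower}.

\subsubsection{Smooth weights}
For smooth $W$ it is noted in~\cite{BRS} that $\Delta_W(X,\cB)\le X^{-1+o(1)}$.
In this setting we determine the isotropic discrepancy up to a constant factor.
It matches the lower bound in~\eqref{lower}.

\begin{thm}\label{thm:smooth}
Let $W\ge0$ be a fixed smooth function of compact support on $[0,\infty)$, not
identically zero. Then, as $X\to\infty$,
\[
\Delta_W(X,\cC)\asymp\frac{\log X}{X}.
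\]
\end{thm}

\subsubsection{Methods}
We never take absolute values of the Fourier coefficients of a convex set. We
regard them as a matrix, whose dyadic blocks have operator norm no larger than
one expects for a box. The Kuznetsov formula writes the matrix of sums of
Kloosterman sums as a combination of matrices of rank one. This is the structure
behind the bilinear estimates of Deshouillers and Iwaniec~\cite{DI}, and we use
it to bound the trace norm. That handles all moduli except those near the
cut-off, to which we apply Theorem~\ref{thm:short}. For
Theorem~\ref{thm:smooth}, where no logarithm may be lost, we cut the set into
boxes adapted to its boundary and estimate each box in terms of rational
approximations to its centre.

\section{Preliminaries}

\subsection{Notation and conventions}
We write $U\lle V$ if $U\ll_\eps V(PX)^\eps$ for all $\eps>0$. Here $P=1$ if $P$
does not occur, and $Y$ replaces $X$ in averages over $X$. The letter $A$
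denotes an arbitrarily large constant. Implied constants may depend on $A$, on
$W$ and on orders of derivatives. Dyadic parameters are powers of $2$.

For a finitely supported weight $w$ on the positive integers, let $\nu_w$ be the
$\Z^2$-periodic measure on $\R^2$ with mass $w(c)$ at each point of $\cS_c$. Put
\[
K_w(m,n)=\sum_cw(c)S(m,n;c),\qquad
R_w=\sup_{C\in\cC}|\nu_w(C)-K_w(0,0)\mu(C)|.
\]
Then $R_w$ is a seminorm in $w$, and $K_w(-m,-n)=K_w(m,n)$. Fourier transforms
are normalised by $\widehat\psi(\xi)=\int\psi(u)e(-\xi\cdot u)\,du$, so that
\begin{equation}\label{fourier}
\nu_w(\psi)=\sum_{m,n\in\Z}\widehat\psi(m,n)K_w(m,n),
\qquad\psi\in C_c^\infty(\R^2).
\end{equation}

Let $T\ge1$. We call a smooth function $g$ supported in $[1/4,2]$
\emph{$T$-smooth} if $\|g^{(j)}\|_1\ll T^{j-1}$ for all $j\ge1$. We call it
\emph{$T$-short} if, in addition, its support lies in an interval of length
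$O(1/T)$.

\subsection{The Kuznetsov formula}
Let $j$ index the Hecke--Maass cusp forms for $\mathrm{SL}_2(\Z)$, with spectral
parameters $t_j>1$. Let $f$ run over the holomorphic Hecke cusp forms, of weight
$k_f$. We denote their (real) Hecke eigenvalues by $\lambda_j(n),\lambda_f(n)$.
Their harmonic weights $\alpha_j,\alpha_f$ are positive constant multiples of
$1/L(1,\mathrm{sym}^2)$. Put $\tau_{it}(n)=\sum_{ab=n}(a/b)^{it}$. We use the
standard bounds
\begin{equation}\label{standard}
\begin{gathered}
\sum_{t_j\le U}\alpha_j+\sum_{k_f\le U}\alpha_f\ll U^2,\qquad
\sum_{n\le N}\lambda_j(n)^2\ll_\eps N(Nt_j)^\eps,\\
|\lambda_f(n)|,\ |\tau_{it}(n)|\le\tau(n),\qquad
\zeta(1+2it)^{-1}\ll\min\{|t|,\log(2+|t|)\};
\end{gathered}
\end{equation}
see~\cite{IK}, \cite{Mo} and~\cite[Proposition~19.6]{DFI}.

Let $J^+=J$ and $J^-=I$ be the Bessel functions. For $Z>0$ put
\begin{align*}
\varphi^\pm(t;Z)&=\frac{\pi i}{2\sinh\pi t}
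\int\bigl(J^\pm_{2it}-J^\pm_{-2it}\bigr)(Z/u)\,g(u)\,du,\\
\varphi^{\rm hol}(k;Z)&=\int J_{k-1}(Z/u)\,g(u)\,du .
\end{align*}
The Kuznetsov formula~\cite[Theorems~2.3 and~2.5]{Mo}, applied to the test
function $x\mapsto(Z/x)g(Z/x)$, reads as follows.

\begin{lem}\label{lem:kuz}
Let $w(c)=g(c/X)$, $m,n\ge1$ and $Z=4\pi\sqrt{mn}/X$. Then
\begin{align*}
\frac{K_w(m,\pm n)}X={}&
\sum_j\epsilon_j^\pm\alpha_j\lambda_j(m)\lambda_j(n)\varphi^\pm(t_j;Z)
+\frac1\pi\int_\R\frac{\tau_{it}(m)\tau_{it}(n)}{|\zeta(1+2it)|^2}
\varphi^\pm(t;Z)\,dt\\
&+\sum_f\epsilon_f^\pm\alpha_f\lambda_f(m)\lambda_f(n)\varphi^{\rm hol}(k_f;Z),
\end{align*}
where $\epsilon_j^\pm,\epsilon_f^\pm\in\{0,1,-1\}$ depend only on the form and
the sign.
\end{lem}

Let $\widetilde g(z)=\int g(u)u^{z-1}du$. The power series of the Bessel
functions give
\begin{equation}\label{series}
\varphi^\pm(t;Z)=\sum_{\ell\ge0}(\mp1)^\ell\sum_{\sigma\in\{1,-1\}}
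b_\ell(\sigma t)(Z/2)^{2\ell+2i\sigma t},
\end{equation}
where
\[
b_\ell(t)=\frac{\pi i\,\widetilde g(1-2\ell-2it)}
{2\,\ell!\,\sinh(\pi t)\,\Gamma(\ell+1+2it)}.
\]
We have $|\sinh(\pi t)\Gamma(\ell+1+2it)|\ge\ell!\sqrt{\pi t\tanh\pi t}$.
Integrating by parts in $\widetilde g$, we get
\begin{equation}\label{bl}
b_\ell(t)\ll\frac{17^\ell}{\ell!^2}\,
\frac{(1+|t|/T)^{-A}}{\sqrt{t\tanh\pi t}}\times
\begin{cases}
(1+|t|)^{-1}&\text{if $g$ is $T$-smooth},\\
T^{-1}&\text{if $g$ is $T$-short}.
\end{cases}
\end{equation}
When $Z\ll1$ the sum over $\ell$ converges so quickly that it suffices to treat
one $\ell$ at a time. Let $\varphi_0(t;Z)$ be the part $\ell=0$
of~\eqref{series}. It does not depend on the sign $\pm$.

\begin{lem}\label{lem:bessel}
Let $g$ be $1$-smooth. For $j\ge0$, $Z>0$ and real $t\ne0$ we have
\begin{align*}
(Z\partial_Z)^j(\varphi^\pm-\varphi_0)(t;Z)&\ll Z(1+Z)^A(1+|t|)^{-A},\\
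(Z\partial_Z)^j\varphi^{\rm hol}(k;Z)&\ll(1+Z)^Ak^{-A}.
\end{align*}
\end{lem}

\begin{proof}
Applying $Z\partial_Z$ replaces $g(u)$ by $(ug(u))'$, so we may take $j=0$. The
second bound follows from $|J_{k-1}(x)|\le\min\{1,(x/2)^{k-1}/(k-1)!\}$. For the
first, we use the Mellin--Barnes integral
\[
\varphi^\pm(t;Z)=\frac1{2\pi i}\int_{(1/4)}2^{z-1}
\Gamma\Bigl(\frac z2+it\Bigr)\Gamma\Bigl(\frac z2-it\Bigr)
c^\pm\,\widetilde g(1+z)Z^{-z}\,dz,
\]
where $c^+=\cos(\pi z/2)$ and $c^-=\cosh\pi t$. Move the contour to $\RE z=-r$,
with $r\ge1$ odd. The residues are the terms of~\eqref{series} with $2\ell<r$.
By Stirling's formula and the rapid decay of $\widetilde g$, the new integral is
$O(Z^r(1+|t|)^{-r-1})$. If $|t|\le1$, take $r=1$. Otherwise take
$A-1\le r\le A+1$ and use~\eqref{bl}.
\end{proof}

\subsection{The spectral large sieve}
Our first inequality is the dual form of the large sieve for unit intervals;
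see~\cite{Luo} and~\cite[Theorem~1.1]{Ju}.

\begin{lem}\label{lem:local}
For $U\ge0$, $N\ge1$ and complex $\beta_j$ we have
\[
\sum_{n\sim N}\Bigl|\sum_{U<t_j\le U+1}\beta_j\alpha_j^{1/2}\lambda_j(n)\Bigr|^2
\ll_\eps(U+N)^{1+\eps}\sum_{U<t_j\le U+1}|\beta_j|^2 .
\]
\end{lem}

We also need an inequality with the twist $n^{it_j}$. Luo~\cite{Luo} proved the
next lemma with $N^{5/4}$ in place of the term $N$ and with a factor
$(UN)^\eps$. His bound has recently been improved by Qi and Qiao~\cite{QQ}. We
include a short proof of the form we use, and claim no priority for it.

\begin{lem}\label{lem:twist}
For $U,N\ge1$ and complex $\beta_j$ we have
\[
\sum_{n\sim N}\Bigl|\sum_{t_j\le U}\beta_j\alpha_j^{1/2}\lambda_j(n)n^{it_j}
\Bigr|^2\ll(U^2+U^{3/2}N^{1/2}+N)\sum_{t_j\le U}|\beta_j|^2 .
\]
\end{lem}

\begin{proof}
Let $G=\mathrm{PSL}_2(\R)$, $\Gamma=\mathrm{PSL}_2(\Z)$ and
\[
\sn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
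\sa(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\quad
\bar\sn(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix}.
\]
Let $D_+,D_0,D_-$ be the right derivatives along $\sn(s),\sa(e^s),\bar\sn(s)$.
We use the Kirillov model; see~\cite[Section~2.1]{BH}. For each
$\xi\in C_c^\infty(0,\infty)$, the $j$th cuspidal representation contains a
smooth function $\phi_{j,\xi}$ on $\Gamma\backslash G$ with
\[
\phi_{j,\xi}(\sn(x)\sa(y))=\alpha_j^{1/2}\sum_{n\ge1}
\frac{\lambda_j(n)}{\sqrt n}\xi(ny)e(nx),\qquad
\|\phi_{j,\xi}\|_2^2\asymp\int|\xi(y)|^2\frac{dy}y .
\]
Different $j$ give orthogonal functions. The operators $D_+$ and $D_0$ act on
$\xi$ as $2\pi iy$ and $y\partial_y$. The Casimir operator $D_0^2-D_0+D_+D_-$
acts as $-(1/4+t_j^2)$, so $D_-$ acts as
$\frac i{2\pi y}(y^2\partial_y^2+1/4+t_j^2)$.

Fix $V\in C_c^\infty(0,\infty)$ with $V=1$ on $[1,2]$, and put
$\xi_j(y)=y^{1/2+it_j}V(y)$. On the factor $V$, the three operators act as
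\[
2\pi iy,\qquad y\partial_y+\tfrac12+it_j,\qquad
\tfrac i{2\pi}\bigl(y\partial_y^2+(1+2it_j)\partial_y\bigr).
\]
All coefficients are $O(U)$. Assume that $\sum|\beta_j|^2=1$, and put
$\phi=\sum_{t_j\le U}\beta_jN^{it_j}\phi_{j,\xi_j}$. Then
\begin{equation}\label{sob}
\|D\phi\|_2\ll U^{\deg D}\quad\text{for every monomial $D$ in }D_+,D_0,D_-.
\end{equation}

By Parseval's identity, the sum $\Sigma$ to be estimated is at most
$N\int_0^1|\phi(\sn(x)\sa(1/N))|^2dx$. Put
$\Phi=\sum_{k,l\in\{0,1\}}|U^{-k-l}D_-^kD_0^l\phi|^2$. Two applications of the
one-dimensional Sobolev inequality give
\[
\Sigma\ll U^2\int_0^1\int_0^{1/U}\int_0^{1/U}
\Phi\bigl(\sn(x)\sa(e^s/N)\bar\sn(u)\bigr)\,N\,du\,ds\,dx .
\]
Here $N\,du\,ds\,dx$ is comparable to Haar measure. The bottom rows of the
matrices that occur lie in a disc of radius $O(\rho)$, where $\rho=N^{1/2}/U$.
So a point $\Gamma\sg$ is covered at most as often as the unimodular lattice
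$\Z^2\sg$ meets this disc. The shortest vector of that lattice has length
$\hgt(\sg)^{-1/2}$, where $\hgt(\sg)=\max_{\gamma\in\Gamma}\IM(\gamma\sg i)$.
Hence
\begin{equation}\label{tube}
\Sigma\ll U^2\int_{\Gamma\backslash G}(1+\rho^2+\rho\hgt^{1/2})\,\Phi .
\end{equation}

A smooth cuspidal function $\phi'$ has mean zero on each closed horocycle
$x\mapsto\sn(x)\sa(y)\mathsf k$, where $\mathsf k$ is a rotation. Along it,
$y\partial_x$ is a bounded combination of $D_+,D_0,D_-$. Wirtinger's inequality,
integrated over the Siegel set $y\ge\sqrt3/2$, therefore gives
\[
\|\hgt\cdot\,\phi'\|_2\ll\|D_+\phi'\|_2+\|D_0\phi'\|_2+\|D_-\phi'\|_2 .
\]
By~\eqref{sob} we get $\int\Phi\ll1$ and $\int\hgt^2\Phi\ll U^2$. H\"older's
inequality yields $\int\hgt^{1/2}\Phi\ll U^{1/2}$, and~\eqref{tube} proves the
lemma.
\end{proof}

\subsection{Additive twists}
This subsection is needed only for Theorem~\ref{thm:smooth}. For $x\in\R$ and
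$0<h\le1$ put
\begin{equation}\label{qdef}
q(x,h)=\min_{r\in\Z,\ s\ge1}\bigl(s^2+h^{-2}(sx-r)^2\bigr)^{1/2}.
\end{equation}
A minimising pair is coprime. By Dirichlet's theorem and the definition,
\begin{equation}\label{qprop}
1\le q(x,h)\le(2/h)^{1/2},\qquad q(x,h)\le\max\{1,h'/h\}\,q(x,h').
\end{equation}
In the next two lemmas, the implied constants depend linearly on a Schwartz
seminorm of the test function. The first lemma is a form of the classical
expansion of an Eisenstein series at a cusp.

\begin{lem}\label{lem:eis}
Let $\Psi$ be a Schwartz function and $\psi(u)=\Psi((u-x)/h)$. Let $q=q(x,h)$ be
attained at $(r,s)$. For real $t\neq0$ we have
\[
E_t(\psi):=\sum_{m\ne0}\tau_{it}(|m|)|m|^{it}\widehat\psi(m)
=\frac{q^{2it}G_1(t)+(qh)^{-2it}G_2(t)}{qt}
+O\bigl(h^{1/2}(1+|t|)^3\bigr).
\]
Here $G_1,G_2$ are smooth on $\R$. They and all their derivatives grow at most
polynomially, uniformly in $x$ and $h$. If $\psi(r/s)=0$, then
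$G_1(0)=G_2(0)=0$.
\end{lem}

\begin{proof}
The function $F_z(u,u')=|u'|^{-z}\Psi(u/u')$, extended by zero for $u'=0$, is
smooth on $\R^2\setminus\{0\}$, even, and homogeneous of degree $-z$. For
$\RE z>2$, let $\mathcal E(z)$ be half the sum of $F_z$ over the non-zero points
of the unimodular lattice
\[
\{((a-dx)h^{-1/2},\,dh^{1/2}):\ a,d\in\Z\}.
\]
Poisson summation in $a$ gives
\begin{equation}\label{e1}
h^{z/2}\mathcal E(z)=\sum_{d\ge1}d^{-z}\sum_a\psi(a/d)
=\zeta(z-1)\widehat\psi(0)+\sum_{m\ne0}\widehat\psi(m)\sum_{d\mid m}d^{1-z}.
\end{equation}
The last sum is entire, and it equals $E_t(\psi)$ at $z=1-2it$.

The pair $(a,d)=(r,s)$ gives a primitive lattice vector $\delta\ve$, where
$|\ve|=1$ and $\delta=qh^{1/2}\le\sqrt2$. The lattice lies on the lines
$k\delta^{-1}\ve^\perp+\R\ve$, $k\in\Z$. Poisson summation on each line with
$k\ne0$ gives
\begin{equation}\label{e2}
\mathcal E(z)=\zeta(z)\delta^{-z}F_z(\ve)+\zeta(z-1)\delta^{z-2}I_z(0)
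+\delta^{z-2}\sum_{k\ge1}\sum_{l\ne0}\theta_{k,l}k^{1-z}I_z(kl/\delta^2),
\end{equation}
where $I_z(\xi)=\int F_z(\ve^\perp+u\ve)e(-\xi u)\,du$, and the $\theta_{k,l}$
have modulus $1$ and do not depend on $z$. After three integrations by parts,
the last term of~\eqref{e2} is holomorphic for $\RE z>0$, and it is $O(|z|^3)$
on $\RE z=1$. Moreover,
\[
I_z(0)=\frac{2F_z(\ve)}{z-1}+\int_{|u|\le1}F_z(\ve^\perp+u\ve)\,du
+\int_{|u|>1}\frac{F_z(\ve+\ve^\perp/u)-F_z(\ve)}{|u|^z}\,du,
\]
which continues $I_z(0)$ to $\RE z>0$.

Put $z=1-2it$, $G_1(t)=t\zeta(z)F_z(\ve)$ and $G_2(t)=t\zeta(z-1)I_z(0)$. These
functions are holomorphic and of polynomial growth in $|\IM t|\le1/4$. Their
values at $0$ are multiples of $F_1(\ve)=(q/s)\psi(r/s)$. It remains to
compare~\eqref{e1} with~\eqref{e2}, using $\widehat\psi(0)\ll h$.
\end{proof}

The first bound below is a smooth version of Wilton's bound. It reflects the
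$\frac12$-H\"older regularity of automorphic distributions; see~\cite{MS}.

\begin{lem}\label{lem:wilton}
Let $V$ be smooth and supported in $[1/4,4]$, and let $M\ge1$, $x\in\R$. Let
$(\lambda,U)$ be either $(\lambda_j,t_j)$ or $(\lambda_f,k_f)$. Then
\begin{align*}
\sum_m\lambda(m)V(m/M)e(\pm mx)&\ll U^{O(1)}M^{1/2},\\
\frac1{\zeta(1+2it)}\sum_m\tau_{it}(m)V(m/M)e(\pm mx)
&\ll(1+|t|)^{O(1)}\frac M{q(x,1/M)} .
\end{align*}
\end{lem}

\begin{proof}
The first sum equals $M^{1/2}\phi(\sn(\pm x)\sa(1/M))$, where $\phi$ is the
cuspidal vector with Kirillov function $y^{1/2}V(y)$. The Sobolev norm estimates
of~\cite[Sections~2.1 and~2.3]{BH}, which build on work of Bernstein--Reznikov
and Venkatesh, give $\|\phi\|_\infty\ll U^{O(1)}\|V\|_{C^6}$. For the second
bound, apply Lemma~\ref{lem:eis} at the point $\mp x$, with $h=1/M$ and
$\widehat\Psi(\xi)=V(\xi)\xi^{-it}$. Then use~\eqref{standard}
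and~\eqref{qprop}.
\end{proof}

\section{Some geometry of convex sets}

Throughout this section, $C\subseteq[-1,2]^2$ is convex.

\subsection{The Fourier matrix of a convex set}

\begin{lem}\label{lem:schur}
For $M,N\ge1$, the matrix $(\widehat{\one_C}(m,n))_{|m|\sim M,\,|n|\sim N}$ has
operator norm $O((MN)^{-1/2})$. Moreover,
$\widehat{\one_C}(m,0),\widehat{\one_C}(0,m)\ll1/|m|$ for $m\ne0$.
\end{lem}

\begin{proof}
The horizontal and vertical sections of $C$ are intervals, which gives the
second claim. Let $\chi$ be the $\Z^2$-periodisation of $\one_C$, and put
\[
k(x,y)=\chi\bigl(x+\tfrac1{4M},y+\tfrac1{4N}\bigr)
-\chi\bigl(x+\tfrac1{4M},y\bigr)-\chi\bigl(x,y+\tfrac1{4N}\bigr)+\chi(x,y).
\]
For the same reason, $\int_0^1|k|\,dx\ll1/M$ for each $y$, and
$\int_0^1|k|\,dy\ll1/N$ for each $x$. By Schur's test, the kernel $k$ has norm
$O((MN)^{-1/2})$ on $L^2(\R/\Z)$. Its Fourier coefficients are
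\[
\bigl(e(\tfrac m{4M})-1\bigr)\,\widehat{\one_C}(m,n)\,
\bigl(e(\tfrac n{4N})-1\bigr).
\]
The outer factors have modulus at least $\sqrt2$ on our block, so removing them
does not increase its norm.
\end{proof}

\subsection{Approximation by boxes}
We use a Whitney decomposition for a slowly varying metric, in the sense
of~\cite[Section~1.4]{Ho}. Suppose that $C$ is open. For $p\in C$, let $d_1(p)$
and $d_2(p)$ be the distances from $p$ to $\partial C$ along the horizontal and
the vertical line through $p$. We say that $B=[x-h,x+h]\times[y-v,y+v]$ has
centre $(x,y)$ and size $(h,v)$. We write $\theta B$ for its dilate by $\theta$
about the centre.

\begin{lem}\label{lem:whitney}
Let $C$ be open. There is a family of boxes $B$, of dyadic sizes $h,v\le1$, and
there are smooth functions $\psi_B\ge0$ supported in $B$, with the following
properties.
\begin{itemize}
\item[(i)] We have $\sum_B\psi_B=\one_C$ and
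$\partial_x^k\partial_y^l\psi_B\ll h^{-k}v^{-l}$.
\item[(ii)] The boxes $2B$ lie in $C$ and have bounded overlap. On $2B$ we have
$12h\le d_1\le40h$ and $12v\le d_2\le40v$.
\item[(iii)] Consider the centres $(x,y)$ of the boxes of a given size $(h,v)$.
Any interval of length $h$ contains $x$ for only $O(1)$ of them, and all the $x$
lie in two intervals of length $O(\min\{1,h/v\})$. The same holds for $y$, with
$h$ and $v$ interchanged.
\end{itemize}
\end{lem}

\begin{proof}
For $p=(x,y)\in C$, let $B(p)$ be the box with centre $p$ and dyadic size given
by $d_1(p)/32<h\le d_1(p)/16$ and $d_2(p)/32<v\le d_2(p)/16$. The open rhombus
with vertices $(x\pm d_1(p),y)$ and $(x,y\pm d_2(p))$ lies in $C$. If
$p'\in2B(p)$, then $p\pm4(p'-p)$ lie in its closure. The functions $d_i$ are
positive and concave, so $3/4\le d_i(p')/d_i(p)\le5/4$. This gives the
inequalities in~(ii). It also shows that if $2B(p)$ meets $2B(p')$, then their
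corresponding sides differ by a factor of at most $2$.

Choose a maximal family of boxes $B(p)$ for which the $\frac18B(p)$ are
disjoint. Then the boxes $\frac12B$ cover $C$, and comparing areas shows that
the boxes $2B$ have bounded overlap. Take rescaled copies of a fixed bump
function, supported in $B$ and equal to $1$ on $\frac12B$, and divide them by
their sum. This gives~(i).

The boxes of size $(h,v)$ with $x$ in a given interval of length $h$ lie in a
vertical strip of width $3h$, and also in $\{d_2\le40v\}$. This region has area
$O(hv)$, so there are $O(1)$ such boxes.

Finally, let $p=(x,y)$ be a centre, and suppose that
$(x+d_1(p),y)\in\partial C$. A supporting line at this point avoids the open
rhombus, so it satisfies $|dx/dy|\le d_1(p)/d_2(p)$. Hence $x$ is within
$d_1(p)+3d_1(p)/d_2(p)\ll h/v$ of the largest abscissa of $\overline C$. If
instead $(x-d_1(p),y)\in\partial C$, the same holds with the smallest abscissa.
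The claims for $y$ follow by symmetry.
\end{proof}

\section{Estimates for sums of Kloosterman sums}

\subsection{Reduction to smooth weights}

\begin{prop}\label{prop:second}
Let $g$ be $T$-short, where $1\le T\le Y$. For $Y\le X\le2Y$ put $w(c)=g(c/X)$
and $\cM_g(X)=\sum_{0<|mn|\le P}|K_w(m,n)|^2$. Then
\begin{align}
\cM_g(X)&\lle X^2\bigl(P/T+P^{3/5}X^{1/5}+(PX)^{1/3}\bigr),\label{p1}\\
\frac1Y\int_Y^{2Y}\cM_g(X)\,dX&\lle Y^2\bigl(P/T+P^{1/2}\bigr).\label{p2}
\end{align}
\end{prop}

We first deduce Theorems~\ref{thm:short} and~\ref{thm:mean}. In the former we
take $Y=X$ and $\eta=H/X$. We allow all $0<\eta\le1$, replacing $\eta$ by
$\eta+1/Y$ in the bounds. By splitting the range of $c$ at the points $2^{-k}X$,
we may assume that $\eta\le1/2$.

Apply a smooth dyadic partition of unity in the distance to the endpoints of
$(1-\eta,1]$. It writes $\one_{(1-\eta,1]}$ as a sum of $O(\log2Y)$ functions,
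each $T$-short for some $1/\eta\le T\le Y$, and a bounded remainder supported
within $O(1/Y)$ of the endpoints. The remainder involves $O(1)$ moduli.
By~\eqref{weil}, it contributes
$\lle X\sum_{0<|mn|\le P}\gcd(m,n)\lle PX$. Proposition~\ref{prop:second}
handles the other terms and gives both bounds for $\cM$.

By Markov's inequality, $\cM(P;X,X)\le PX^2(PX)^\eps$ outside a subset of
$[Y,2Y]$ of measure $O_\eps(Y(PY)^{-\eps/2})$. We sum over dyadic $P$ and use
$\cK(M,N;X)^2\ll MN\,\cM(4MN;X,X)$. This gives the last assertion of
Theorem~\ref{thm:mean}.

\subsection{Proof of Proposition~\ref{prop:second}}
As in~\cite{BRS}, we start from Selberg's identity
\[
S(m,n;c)=\sum_{d\mid\gcd(m,n,c)}d\,S(mn/d^2,1;c/d).
\]
With the Cauchy--Schwarz inequality and the divisor bound, it gives
\begin{equation}\label{dsum}
\cM_g(X)\lle\sum_{d\le\min\{\sqrt P,\,4Y\}}\Sigma_d,\qquad
\Sigma_d=d^2\sum_{0<|r|\le P/d^2}\Bigl|\sum_cg(cd/X)S(r,1;c)\Bigr|^2 .
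\end{equation}
The inner sum has $O(1+X/(dT))$ terms, all with $c\ll X/d$.

If $P\ge Y^2$, the classical large sieve for Farey
fractions~\cite[Theorem~7.7]{IK}, in its dual form, gives
\[
\Sigma_d\ll P\,\frac Xd\Bigl(1+\frac X{dT}\Bigr)\ll\frac{PX^2}{dT},
\]
and both claims follow. From now on let $P<Y^2$. By~\eqref{weil},
\begin{equation}\label{sweil}
\Sigma_d\lle X^2\Bigl(\frac{PX}{d^3T^2}+\frac P{dX}\Bigr).
\end{equation}

Next we apply Lemma~\ref{lem:kuz} with $X/d$ in place of $X$. We fix the sign of
$r$ and a dyadic range $|r|\sim N\le P/d^2$. Here $Z=4\pi d\sqrt{|r|}/X\ll1$.
By~\eqref{standard}--\eqref{bl}, the Eisenstein term on the right side of that
lemma is $\lle T^{-1/2}$. Since $\|g\|_1\ll1/T$, the power series of $J_{k-1}$
shows that the holomorphic term is $\lle T^{-1}$. Together they contribute
$\lle X^2N/T$ to $\Sigma_d$.

In the Maass term we fix $\ell$ and $\sigma$ in~\eqref{series}. After
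conjugating if $\sigma=-1$, we must bound $X^2\Theta(X)$, where
\[
\Theta(X)=\sum_{n\sim N}\Bigl|\sum_j\beta_j\alpha_j^{1/2}\lambda_j(n)
\Bigl(\frac{4\pi^2d^2n}{X^2}\Bigr)^{it_j}\Bigr|^2 .
\]
The $\beta_j$ do not depend on $n$ or $X$, and
$|\beta_j|\le\alpha_j^{1/2}|b_\ell(\sigma t_j)|$. Thus
\[
\sum_{t_j\sim U}|\beta_j|^2\ll UT^{-2}(1+U/T)^{-A}.
\]
We apply Lemma~\ref{lem:twist} to each dyadic range of $t_j$ and use the
triangle inequality. The ranges with $U\asymp T$ dominate, and
$\Theta(X)\ll T+(NT)^{1/2}+N/T$. Hence
\begin{equation}\label{sspec}
\Sigma_d\lle X^2\Bigl(T+\frac{(PT)^{1/2}}d+\frac P{d^2T}\Bigr).
\end{equation}
Weighted geometric means give
\[
\min\Bigl\{T,\frac{PX}{d^3T^2}\Bigr\}\le\frac{(PX)^{1/3}}d,\qquad
\min\Bigl\{\frac{(PT)^{1/2}}d,\frac{PX}{d^3T^2}\Bigr\}
\le\frac{P^{3/5}X^{1/5}}d .
\]
So~\eqref{p1} follows from~\eqref{dsum}, \eqref{sweil} and~\eqref{sspec}.

To average $\Theta(X)$, we substitute $4\pi^2d^2n/X^2=e^{u_0+u}$ for each $n$,
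where $e^{u_0}=d^2N/Y^2$. Then $u\ll1$, and $u_0$ does not depend on $n$.
Gallagher's lemma~\cite[Lemma~1]{Ga} gives
\[
\int_{u\ll1}\Bigl|\sum_jc_je^{it_ju}\Bigr|^2du
\ll\int_0^\infty\Bigl|\sum_{U<t_j\le U+1}c_j\Bigr|^2dU
\]
for absolutely summable $c_j$ when the range of $u$ is $[-1,1]$. We cover our
range by $O(1)$ translates of $[-1,1]$, and absorb each translation and the
factor $e^{it_ju_0}$ into $\beta_j$. Summing over $n$ with
Lemma~\ref{lem:local}, we get
\[
\frac1Y\int_Y^{2Y}\Theta(X)\,dX\ll_\eps\sum_j(t_j+N)^{1+\eps}|\beta_j|^2
\lle1+N/T .
\]
So the mean value of $\Sigma_d$ is $\lle Y^2(1+P/(d^2T))$, and~\eqref{p2}
follows from~\eqref{dsum}. \qed

\subsection{A bound for the trace norm}
For dyadic $M,N\ge1$, the trace norm of a block of $K_w$ is
\[
\cT_w(M,N)=\sup_\gamma\Bigl|\sum_{|m|\sim M}\sum_{|n|\sim N}
\gamma_{m,n}K_w(m,n)\Bigr|,
\]
where $\gamma$ runs over the matrices of operator norm at most $1$.

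\begin{prop}\label{prop:trace}
Let $g$ be $T$-smooth, $w(c)=g(c/X)$ and $M,N,T\le X$. Then
\[
\cT_w(M,N)\lle X(MNT)^{1/2}.
\]
\end{prop}

\begin{proof}
Fix the signs of $m$ and $n$, and apply Lemma~\ref{lem:kuz}. Since $Z\ll1$, we
may insert~\eqref{series} and the power series of $J_{k-1}$. Each power of $Z$
is a function of $m$ times a function of $n$. So every term is a matrix of rank
one, whose trace norm is the product of two $\ell^2$-norms.

By~\eqref{standard} and~\eqref{bl}, the Maass forms contribute
\[
\ll_\eps X(MN)^{1/2+\eps}\sum_j\alpha_jt_j^{-3/2+\eps}(1+t_j/T)^{-A}
\lle X(MNT)^{1/2}.
\]
The Eisenstein series contribute $\lle X(MN)^{1/2}$, because
$\int|b_\ell(t)|\,|\zeta(1+2it)|^{-2}dt\ll1$. So do the holomorphic forms,
because the coefficients of $J_{k-1}$ decay factorially in $k$ and $\ell$.
\end{proof}

\subsection{A local estimate}
Put $\omega(u)=(1+|\log u|)^{-2}$ and
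\begin{align*}
\Omega(h,v,q,q')={}&\omega(q^2h)+\omega(q'^2v)+\omega(X^2hv)\\
&+\omega(Xhq/q')+\omega(Xvq'/q)+\omega(Xhvqq').
\end{align*}
Let $\nu_w^\circ(\psi)$ be the part of~\eqref{fourier} with $mn\ne0$.

\begin{prop}\label{prop:box}
Let $g$ be $1$-smooth and $w(c)=g(c/X)$. Let $B$ be a box with centre $(x,y)$
and size $(h,v)$, where $1/X\le h,v\le1$. Let $\psi$ be smooth and supported in
$B$, with $\partial_x^k\partial_y^l\psi\ll h^{-k}v^{-l}$. Suppose that
$q=q(x,h)$ and $q'=q(y,v)$ are attained at $(r,s)$ and $(r',s')$. Then
\[
\nu_w^\circ(\psi)\ll\frac X{qq'}
\Bigl(\one_{2B}\Bigl(\frac rs,\frac{r'}{s'}\Bigr)+\Omega(h,v,q,q')\Bigr).
\]
\end{prop}

\begin{proof}
Expand $\psi$ in a Fourier series on $2B$, and multiply by a smooth product
cut-off supported in $2B$. In this way we may assume that
$\psi=\psi_1\otimes\psi_2$, now supported in $2B$. We insert
Lemma~\ref{lem:kuz}. In the Eisenstein term we write
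$\varphi^\pm=\varphi_0+(\varphi^\pm-\varphi_0)$.

\emph{Cusp forms and the Eisenstein remainder.} Fix the signs of $m$ and $n$,
and use a smooth dyadic partition to localise $|m|\asymp M$ and $|n|\asymp N$.
On such a block, $\widehat\psi(m,n)e(mx+ny)$ is a smooth function of
$(m/M,n/N)$. It and all its derivatives are $O(hv(1+Mh)^{-A}(1+Nv)^{-A})$. Also
\[
Z\asymp(Mh\cdot Nv)^{1/2}(X^2hv)^{-1/2}\le(Mh\cdot Nv)^{1/2}.
\]
So this decay absorbs the powers of $1+Z$ in Lemma~\ref{lem:bessel}. By that
lemma and~\eqref{bl}, the Bessel transforms are also smooth functions of
$(m/M,n/N)$, and they decay rapidly in $t_j$, $k_f$ and $t$. We separate the two
variables by a Fourier series and apply Lemma~\ref{lem:wilton} to each.

The cusp forms contribute
\begin{equation}\label{c1}
\ll Xhv\sum_{M,N}\frac{(MN)^{1/2}}{(1+Mh)^A(1+Nv)^A}\ll X(hv)^{1/2}.
\end{equation}
By~\eqref{qprop} we have $Mh/q(x,1/M)\le(1+Mh)/q$, and similarly for $y$. Hence
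$\varphi^\pm-\varphi_0$ contributes to the Eisenstein term
\begin{equation}\label{c2}
\ll\frac X{qq'}\sum_{M,N}
\frac{(Mh\cdot Nv)^{1/2}(X^2hv)^{-1/2}}{(1+Mh)^A(1+Nv)^A}
\ll\frac X{qq'}(X^2hv)^{-1/2}.
\end{equation}

\emph{The main Eisenstein term.} Since $\varphi_0$ does not depend on the sign
of $mn$, what remains is
\[
\frac{2X}\pi\int_\R k(t)X^{-2it}\cdot tE_t(\psi_1)\cdot tE_t(\psi_2)\,
\frac{dt}t,\qquad k(t)=\frac{(2\pi)^{2it}\,tb_0(t)}{|t\zeta(1+2it)|^2}.
\]
Here $k$ is a Schwartz function. Indeed, $tb_0(t)$ is holomorphic and rapidly
decreasing in $|\IM t|\le1/4$, while $|t\zeta(1+2it)|^{-2}$ is smooth with
derivatives of polynomial growth. We apply Lemma~\ref{lem:eis} to $\psi_1$ and
$\psi_2$. Its error terms contribute
\begin{equation}\label{c3}
\ll X\Bigl(\frac{h^{1/2}}{q'}+\frac{v^{1/2}}q\Bigr)
=\frac X{qq'}\bigl((q^2h)^{1/2}+(q'^2v)^{1/2}\bigr).
\end{equation}
Since $q^2h\le2$, $q'^2v\le2$ and $X^2hv\ge1$, each
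of~\eqref{c1}--\eqref{c3} is $O(X\Omega/(qq'))$.

The main terms give a constant times $X/(qq')$ times four principal value
integrals
\[
\mathrm{p.v.}\int_\R\Phi(t)u^{-2it}\frac{dt}t,\qquad
u\in\Bigl\{\frac X{qq'},\ \frac{Xhq}{q'},\ \frac{Xvq'}q,\ Xhvqq'\Bigr\}.
\]
Each $\Phi$ is a Schwartz function with bounded seminorms, and $\Phi(0)=0$
unless $(r/s,r'/s')\in2B$. Write $\Phi(t)=\Phi(0)e^{-t^2}+t\Phi_1(t)$, where
$\Phi_1$ is again a Schwartz function. This shows that the integral is
$O(|\Phi(0)|+\omega(u))$. Finally, $X/(qq')\ge\frac12(X^2hv)^{1/2}\ge\frac12$,
so $\omega(X/(qq'))\ll\omega(X^2hv)$.
\end{proof}

\section{Bounding the discrepancy}

\subsection{Proof of Theorem~\ref{thm:iso}}
Let $0\le w\le1$ be supported in $[1,X]$, and let $1\le L\le X$. For $C\in\cC$,
let $C^+$ be its $1/L$-neighbourhood. Let $C^-$ be the set of points at distance
more than $1/L$ from $\R^2\setminus C$. Both sets are convex and have area
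$\mu(C)+O(1/L)$.

Fix a smooth probability density $\theta$ supported in $[-1/2,1/2]$. Convolving
$\one_{C^\pm}$ with $L^2\theta(Lx)\theta(Ly)$ gives a majorant and a minorant of
$\one_C$. Their Fourier transforms are
$\widehat\theta(m/L)\,\widehat{\one_{C^\pm}}(m,n)\,\widehat\theta(n/L)$. We
insert them in~\eqref{fourier} and use Lemma~\ref{lem:schur}. On the axes we use
$|K_w(m,0)|\le\sum_{c\le X}\gcd(m,c)\le X\tau(|m|)$. This gives
\begin{equation}\label{et}
R_w\lle X+\frac{K_w(0,0)}L+\sum_{M,N\text{ dyadic}}
\Bigl(1+\frac{M+N}L\Bigr)^{-A}\frac{\cT_w(M,N)}{(MN)^{1/2}} .
\end{equation}

It suffices to show that $R_w\lle X^{7/6}$ for $w=\one_{(X/2,X]}$. Let $T$ be a
parameter with $X^{1/4}\ll T\le X^{1/3}$. Let $g$ be the average of
$\one_{(1/2+\eta_1/T,\,1-\eta_2/T]}$, where $\eta_1$ and $\eta_2$ are
independent with a fixed smooth density supported in $(0,1/8)$. Then $g$ is
$T$-smooth and $0\le g\le1$. The difference $\one_{(X/2,X]}(c)-g(c/X)$ is a sum
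of two averages of indicator functions of intervals
\begin{equation}\label{ints}
((1-\eta)\kappa X,\kappa X],\qquad 0<\eta\le1/T,\quad1/2\le\kappa\le1 .
\end{equation}

For $w(c)=g(c/X)$ we take $L=XT^{-1/2}$ in~\eqref{et}. The blocks with
$\max\{M,N\}>X$ are negligible by the trivial bound $K_w\ll X^2$.
Proposition~\ref{prop:trace} applies to the others and gives
\begin{equation}\label{rsmooth}
R_w\lle XT^{1/2}.
\end{equation}

Now let $w$ be the indicator function of an interval~\eqref{ints}, so that
$K_w(0,0)\ll X^2/T$. The trace norm is at most the square root of the rank times
the Hilbert--Schmidt norm. So for $M\ge N$,
\begin{equation}\label{hs}
\frac{\cT_w(M,N)}{(MN)^{1/2}}\ll M^{-1/2}\cM(4M^2;\kappa X,\eta\kappa X)^{1/2},
\end{equation}
and symmetrically for $M\le N$. By Theorem~\ref{thm:short}, in the form proved
above for all $\eta>0$, the right side is
\[
\lle X(M/T)^{1/2}+M^{1/10}X^{11/10}+X^{7/6}.
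\]
We take $L=(X^2/T)^{1/3}\le X^{2/3}$ in~\eqref{et} and obtain
\begin{equation}\label{rshort}
R_w\lle(X^2/T)^{2/3}+X^{7/6}.
\end{equation}

For $T=X^{1/3}$, both~\eqref{rsmooth} and~\eqref{rshort} are $\lle X^{7/6}$.
This proves the bound for $\cC$. The bound for $\cD$ follows, since a disc on
the torus splits into at most four members of $\cC$. \qed

\subsection{Proof of Theorem~\ref{thm:aa}}
For boxes, the Koksma--Sz\"usz inequality (see~\cite[Lemma~2.1]{BRS}) and the
above bound on the axes give
\[
\Delta(X,\cB)\lle\frac1X+\frac1{X^2}\max_{M,N\le X}\frac{\cK(M,N;X)}{MN}.
\]
So the first claim follows from Theorem~\ref{thm:mean}.

For convex sets we repeat the previous proof for $Y\le X\le2Y$, with $T=Y^{2/7}$.
The distribution of $(\eta,\kappa)$ in~\eqref{ints} then does not depend on $X$.
By Theorem~\ref{thm:mean}, the mean value of~\eqref{hs} over $X$ is
$\lle Y(M/T)^{1/2}+Y$. With $L=(Y^2/T)^{1/3}$, this replaces~\eqref{rshort} by
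the bound $(Y^2/T)^{2/3}=Y^{8/7}$ on average. Also~\eqref{rsmooth} is
$\lle Y^{8/7}$. Summing over dyadic ranges of $c$, we find that
\[
\frac1Y\int_Y^{2Y}\Delta(X,\cC)\,dX\lle Y^{-6/7}.
\]
Markov's inequality completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:smooth}}
The total weight of the points is $\asymp X^2$. For the lower bound we use the
example of~\cite[Theorem~1.4]{BRS}. Let $W$ be supported in $[0,A_0]$, and
consider the convex set $\{(x,y)\in[0,1)^2:xy\ge1/(A_0X)\}$. A point
$(a/c,b/c)$ of its complement with $1<c\le A_0X$ has $ab<c$, so $a=b=1$. The
complement therefore carries weight $O(X)$, while its area is
$\gg X^{-1}\log X$.

For the upper bound we apply a smooth dyadic partition of unity to $W(c/X)$. It
then suffices to prove that
\begin{equation}\label{goal}
R_w\ll X\log X
\end{equation}
for large $X$, where $w(c)=g(c/X)$ and $g\ge0$ is $1$-smooth.

Let $C\in\cC$. Apply Lemma~\ref{lem:whitney} to the open $40/X$-neighbourhood of
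$C$, and let $\chi^+$ be the sum of those $\psi_B$ with $h,v\ge1/X$. Define
$\chi^-$ in the same way from the interior of $C$. By
Lemma~\ref{lem:whitney}(ii), we have $0\le\chi^-\le\one_C\le\chi^+\le1$, and
$\chi^\pm=\one_C$ at distance more than $40/X$ from $\partial C$. The remaining
points can be covered by $O(X)$ squares of side $1/X$. We estimate
$\nu_w(\chi^\pm)$ by~\eqref{fourier}.

\emph{The terms with $mn=0$.} These give the integral of $\chi^\pm$ against
\[
\nu_1\otimes dy+dx\otimes\nu_1-K_w(0,0)\,dx\,dy,
\]
where $\nu_1$ has mass $w(c)$ at each reduced fraction $a/c$. These fractions
are $\gg X^{-2}$ apart. So the above measure has total variation $O(1)$ on each
square of side $1/X$, and we may replace $\chi^\pm$ by $\one_C$ at a cost of
$O(X)$. By M\"obius inversion, every interval $I$ satisfies
\[
\nu_1(I)-K_w(0,0)|I|\ll\sum_{c\le2X}\tau(c)\ll X\log X .
\]
We apply this to the sections of $C$. Thus the terms with $mn=0$ contribute
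$K_w(0,0)\mu(C)+O(X\log X)$.

By Proposition~\ref{prop:box}, the bound~\eqref{goal} now follows from
\begin{equation}\label{two}
\sum_B\frac{\one_{2B}(r/s,r'/s')}{qq'}\ll\log X\qquad\text{and}\qquad
\sum_B\frac{\Omega(h,v,q,q')}{qq'}\ll\log X,
\end{equation}
where $B$ runs over the boxes used in $\chi^+$ or in $\chi^-$. Note that
$s\le q\le(2/h)^{1/2}\ll X^{1/2}$, and likewise for $s'$ and $q'$.

\emph{The first sum.} Each point $p=(r/s,r'/s')$ arises from $O(1)$ boxes. It
satisfies $d_1(p)\ll h\ll s^{-2}$ and $d_2(p)\ll v\ll s'^{-2}$. Let $s\sim S$
and $s'\sim S'$. There are $O(S^2)$ choices for $r/s$. Given $r/s$, the fraction
$r'/s'$ lies within $O(S'^{-2})$ of an endpoint of a fixed vertical chord, which
leaves $O(1)$ choices. By symmetry there are $O(\min\{S,S'\}^2)$ such points.
Hence the first sum is
\[
\ll\sum_{\substack{S,S'\ll X^{1/2}\\\text{dyadic}}}
\frac{\min\{S,S'\}^2}{SS'}\ll\log X .
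\]

\emph{The second sum.} Fix a size $(h,v)$, and put $\kappa=\min\{1,h/v\}$ and
$\kappa'=\min\{1,v/h\}$. We count the boxes of this size with $q\sim Q$.
By~\eqref{qdef} and~\eqref{qprop},
\[
|x-r/s|\le qh/s\le2/s^2 .
\]
By Lemma~\ref{lem:whitney}(iii), only $O(\kappa S^2+1)$ fractions with $s\sim S$
can occur, and each occurs for $O(Q/S)$ boxes. Summing over dyadic $S\le Q$
gives $O(\kappa Q^2+Q)$ boxes. The same argument applies to $y$. So the number
of boxes of size $(h,v)$ with $q\sim Q$ and $q'\sim Q'$ is
\begin{equation}\label{count}
\ll\min\{\kappa Q^2,\kappa'Q'^2\}+\min\{Q^2,Q'\}+\min\{Q,Q'^2\}.
\end{equation}

This bound depends on $(h,v)$ only through the ratio $h/v$. Fix this ratio, $Q$
and $Q'$, and let $h$ run over powers of $2$. Each of the six arguments of
$\omega$ in $\Omega(h,v,Q,Q')$ then runs through a geometric progression with
ratio $2$ or $4$. Therefore $\sum_h\Omega(h,v,Q,Q')\ll1$.

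It remains to divide~\eqref{count} by $QQ'$ and to sum over dyadic
$Q,Q'\ll X^{1/2}$ and over the ratio. For each $Q'$, summing the first term over
$Q$ gives $O((\kappa\kappa')^{1/2})$, and summing the second gives
$O(Q'^{-1/2})$. The third term is symmetric to the second. Write $h/v=2^k$, so
that $\kappa\kappa'=2^{-|k|}$. The second sum in~\eqref{two} is then
\[
\ll\sum_{|k|\le\log X/\log2}\bigl(2^{-|k|/2}\log X+1\bigr)\ll\log X .
\]
This proves~\eqref{two}, and with it Theorem~\ref{thm:smooth}. \qed

\begin{thebibliography}{99}

\bibitem{BH} V.~Blomer and G.~Harcos, The spectral decomposition of shifted
convolution sums, \emph{Duke Math. J.} \textbf{144} (2008), 321--339.

\bibitem{BRS} V.~Blomer, M.~S.~Risager and I.~E.~Shparlinski, Triple sums of
Kloosterman sums and the discrepancy of modular inverses, arXiv:2411.17823.

\bibitem{DI} J.-M.~Deshouillers and H.~Iwaniec, Kloosterman sums and Fourier
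coefficients of cusp forms, \emph{Invent. Math.} \textbf{70} (1982), 219--288.

\bibitem{DFI} W.~Duke, J.~B.~Friedlander and H.~Iwaniec, The subconvexity
problem for Artin $L$-functions, \emph{Invent. Math.} \textbf{149} (2002),
489--577.

\bibitem{Ga} P.~X.~Gallagher, A large sieve density estimate near $\sigma=1$,
\emph{Invent. Math.} \textbf{11} (1970), 329--339.

\bibitem{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential
operators I}, Springer, 1983.

\bibitem{Hu} P.~Humphries, Distributing points on the torus via modular
inverses, \emph{Q. J. Math.} \textbf{73} (2022), 1--16.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory},
Amer. Math. Soc., 2004.

\bibitem{Ju} M.~Jutila, On spectral large sieve inequalities,
\emph{Funct. Approx. Comment. Math.} \textbf{28} (2000), 7--18.

\bibitem{Ku} N.~V.~Kuznetsov, Petersson's conjecture for cusp forms of weight
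zero and Linnik's conjecture. Sums of Kloosterman sums, \emph{Mat. Sb.}
\textbf{111(153)} (1980), 334--383.

\bibitem{Luo} W.~Luo, The spectral mean value for linear forms in twisted
coefficients of cusp forms, \emph{Acta Arith.} \textbf{70} (1995), 377--391.

\bibitem{MS} S.~D.~Miller and W.~Schmid, The highly oscillatory behavior of
automorphic distributions for $\mathrm{SL}(2)$, \emph{Lett. Math. Phys.}
\textbf{69} (2004), 265--286.

\bibitem{Mo} Y.~Motohashi, \emph{Spectral theory of the Riemann zeta-function},
Cambridge Univ. Press, 1997.

\bibitem{QQ} Z.~Qi and R.~Qiao, Luo's spectral large sieve inequality on short
intervals, arXiv:2608.29558.

\bibitem{ST} P.~Sarnak and J.~Tsimerman, On Linnik and Selberg's conjecture
about sums of Kloosterman sums, in \emph{Algebra, arithmetic, and geometry,
Vol.~II}, Progr. Math. \textbf{270}, Birkh\"auser, 2009, 619--635.

\bibitem{So} K.~Sono, An improvement of the logarithmic factor in Kuznetsov's
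bound for sums of Kloosterman sums, arXiv:2612.43243.

\end{thebibliography}

\end{document}
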